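\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\mm{{\mathfrak m}}
\def\cH{{\mathcal H}}
\def\cX{{\mathcal X}}
\def\cE{{\mathcal E}}
\def\Ker{{\mathrm{Ker\,}}}
\def\Tor{{\mathrm{Tor}}}
\def\Ext{{\mathrm{Ext}}}
\def\sq{{\mathrm{sf}}}
\def\op{{\mathrm{op}}}
\def\tL{{\tilde{L}}}
\def\tLa{{\tilde{\Lambda}}}
\def\tC{{\tilde{C}}}
\def\bY{{\bar{Y}}}

\begin{document}

\title[Minimal free resolutions of letterplace modules]
{Minimal free resolutions of letterplace modules and bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
La Scala proved that the first syzygies of a graded right submodule of $A^r$,
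where $A$ is a noncommutative algebra, correspond up to trivial ones to the
syzygies of its commutative letterplace analogue. We extend this theorem to
entire resolutions, to arbitrary degree shifts and to bimodules. Over any field,
we construct the minimal free resolution of the letterplace analogue,
differentials included, from minimal resolutions over $A$. Conversely, the
minimal resolution of a right $A$-module is the squarefree part of a single
commutative resolution, and the two Poincar\'e series are related by Lagrange
inversion. We also present the Yoneda algebra of the letterplace algebra in terms
of that of $A$, and we express Hochschild homology as a commutative Tor.
\end{abstract}

\maketitle


\section{Introduction}

Much of the homological information about a graded module is contained in its
minimal free resolution. Over a commutative algebra such resolutions are computed
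routinely. Over a noncommutative algebra $A$ the general constructions, such as
those of Anick \cite{An}, Green and Solberg \cite{GS} and Chouhy and Solotar
\cite{CS}, rely on noncommutative rewriting and usually give resolutions that are
not minimal. It is therefore natural to ask how much of the noncommutative
problem can be moved to a commutative ring.

The letterplace correspondence of La Scala and Levandovskyy \cite{LSL} encodes a
word by recording the place of each of its letters, and so replaces $A$ with a
commutative algebra $S$. It was extended to nongraded ideals in \cite{LS1}, and
it underlies software for Gr\"obner bases of ideals and bimodules \cite{LMZ}.
Its application to resolutions is due to La Scala \cite{LS}. Let $K$ be the
syzygy module of a minimal basis of a finitely generated graded submodule
$M\subset A^r$, and let $K'$ be the syzygy module of the letterplace images of
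this basis. The main result of that paper \cite[Theorem 7.3]{LS} is the equality
$K' = C + L(K)$, where $L(K)$ is the letterplace analogue of $K$ and $C$ is
generated by trivial monomial syzygies, together with the resulting relation
between Betti numbers. This theorem governs one step of a resolution, and it
needs the ambient free module to be generated in degree zero. Before each further
step one returns to $A$, homogenizes with an extra letter and encodes again.
The extension to bimodules and Hochschild homology is proposed as a problem in
\cite[Section 11]{LS}. We know of no later work that compares the higher
commutative syzygies with the noncommutative ones.

Here we make this comparison in all homological degrees. To every graded right
module $N$ we attach an $S$-module $\Lambda(N)$, equal to $S^r/L(M)$ when
$N = A^r/M$. We show that the squarefree part of the minimal resolution of
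$\Lambda(N)$ is the minimal resolution of $N$. We also determine all the rest:
the commutative resolution has a basis of heaps of noncommutative syzygies, and
its differential is given by an explicit rule. For the Poincar\'e series this
yields
\[
P^S_{\Lambda(N)}(z,t) = P^A_N(z,u),\qquad\mbox{where}\quad u = t\,P^A_\KK(z,u).
\]
The numerical part of La Scala's theorem is the coefficient of $z^2$ in this
identity. The construction applies to bimodules as well. It needs no extra
letter, no finite presentation and no assumption on the field.

Our tools have precedents in the theory of monomial rings, although $S$ is
generally not monomial. Restricting a minimal resolution to a range of
multidegrees is a standard device \cite{HHZ}. Backelin \cite{Ba} and Lescot
\cite{Le} proved that multigraded Poincar\'e series over monomial rings are
rational, and Berglund \cite{Be} computed their denominator from squarefree
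data. With finitely many places, $S$ is an iterated trivial extension, so
rationality alone could be approached through Gulliksen's formula \cite{Gu}.
Partially commutative words occur in work of Fr\"oberg \cite{Fr} and
J\"ollenbeck \cite{Jo} on resolutions of the residue field. Their enumeration is
due to Cartier and Foata \cite{CF}, and their interpretation as heaps to
Viennot \cite{Vi}.

Section 2 fixes the notation and introduces squarefree resolutions. In Sections 3
and 4 we obtain such resolutions from right modules and from bimodules.
Section 5 shows how to complete any squarefree resolution to a minimal free one.
This leads in Section 6 to the main result, Theorem \ref{main}. We compute the
Betti numbers in Section 7 and the Yoneda algebra in Section 8. Section 9
revisits the example of \cite{LS}. In Section 10 we discuss computations in
bounded degree, including Hochschild homology, and Section 11 contains some
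closing remarks.


\section{Squarefree resolutions}

Let $\KK$ be a field, $F = \KK\langle x_1,\ldots,x_n\rangle$ with the standard
grading, and $A = F/I$ for a proper graded two-sided ideal $I$, which need not be
finitely generated. Graded modules are assumed to have finite dimensional
components and to vanish in negative degrees. Homomorphisms preserve degrees
unless we say otherwise. We write $b_{i,d}(N)$ for the number of basis elements
of degree $d$ in the $i$-th term of a minimal free resolution of $N$.

Fix $D\in\{1,2,\ldots,\infty\}$. The set of {\em places} is
$\Pi = \{k\in\ZZ\mid 1\leq k\leq D\}$, and we put $(p,q] = \{p+1,\ldots,q\}$.
For a word $w = x_{i_1}\cdots x_{i_d}$ and $p\geq 0$, set
\[
w^{(p)} = x_{i_1,p+1}\cdots x_{i_d,p+d}\in\KK[x_{ik}\mid 1\leq i\leq n,\ k\in\Pi],
\]
and extend this notation linearly to $F_d$. Whenever we use it, $p+d\leq D$ is
understood. The {\em letterplace algebra} $S$ of $A$ is the quotient of this
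polynomial ring by all $x_{ik}x_{jk}$ and all $f^{(p)}$ with $f\in I$
homogeneous. In \cite{LS} it is denoted $S$ if $D = \infty$ and $S(D)$ otherwise.
For homogeneous $a,b\in A$, the element $a^{(p)}\in S$ is well defined and
$(ab)^{(p)} = a^{(p)}b^{(p+\deg a)}$.

A {\em multidegree} is a finitely supported function $\Pi\to\NN$. We identify a
finite set $T\subset\Pi$ with its indicator function, and call such multidegrees
{\em squarefree}. Give $x_{ik}$ the multidegree $\{k\}$. Then $S$ vanishes in all
multidegrees that are not squarefree. The maximal intervals contained in $T$ are
its {\em runs}. If they are $(p_j,p_j+d_j]$ for $1\leq j\leq s$, then
\begin{equation}
\label{runs}
A_{d_1}\otimes\cdots\otimes A_{d_s}\to S_T,\qquad
a_1\otimes\cdots\otimes a_s\mapsto a_1^{(p_1)}\cdots a_s^{(p_s)}
\end{equation}
is bijective. Indeed, the component of multidegree $T$ of the polynomial ring is
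$\bigotimes_j F_{d_j}$. A relation $f^{(p)}$ contributes to it only if its places
lie in one run, and the relations lying in the $j$-th run contribute
$F_{d_1}\otimes\cdots\otimes I_{d_j}\otimes\cdots\otimes F_{d_s}$.

Part of our argument works in the following generality.

\begin{definition}
A {\em squarefree algebra} is a commutative multigraded algebra $S$ with finite
dimensional components, with $S_\emptyset = \KK$, which vanishes outside the
squarefree multidegrees. A {\em squarefree module} is a multigraded $S$-module
with the same vanishing property. For $U\subset\Pi$ we define the ideal
$\mm_U = \bigoplus_{T\cap U\neq\emptyset} S_T$, and we put $\mm = \mm_\Pi$.
\end{definition}

By the graded Nakayama lemma, multigraded modules have minimal multigraded free
resolutions, unique up to isomorphism. A free module is usually not squarefree,
even when its basis has squarefree multidegrees.

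\begin{definition}
A {\em squarefree resolution} of a squarefree module $M$ is an augmented complex
$\cdots\to\cX_1\to\cX_0\to M\to 0$ which is exact in every squarefree
multidegree, where each $\cX_i$ is free on a basis of squarefree multidegrees
and $\partial\cX\subset\cX\mm$.
\end{definition}

If $G$ is a minimal free resolution of $M$, then the subcomplex $G^\sq$ generated
by its squarefree components is a squarefree resolution. We call it the {\em
squarefree part} of $G$. For a basis element $e$ of a squarefree resolution we
write $|e|$ for its homological degree and $T_e$ for its multidegree, also called
its {\em support}. Thus
\begin{equation}
\label{coeff}
\partial e = \sum_f f\,c_{fe},\qquad T_f\subsetneq T_e,\quad
c_{fe}\in S_{T_e\setminus T_f}.
\end{equation}

\begin{definition}
A {\em resolution of the place $k$} is a squarefree resolution $Z^k$ of
$S/\mm_{\{k\}}$ such that $Z^k_0 = S$ and $k\in T_e$ for every basis element
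$e\neq 1$.
\end{definition}

The squarefree part of the minimal resolution of $S/\mm_{\{k\}}$ has this
property, because the part of that resolution in multidegrees vanishing at $k$
minimally resolves the algebra $\bigoplus_{k\notin T}S_T$ over itself. For
letterplace algebras we describe $Z^k$ explicitly in Section 4.

Let $U\subset\Pi$ be finite. For $k\in U$, let $Z^{k,U}\subset Z^k$ be generated
by $1$ and by the basis elements $e$ with $\min(T_e\cap U) = k$. It is a
subcomplex by (\ref{coeff}). Put $Z^U = \bigotimes_{k\in U} Z^{k,U}$, the tensor
product being over $S$.

\begin{lemma}
\label{tensor}
The natural map $Z^U\to S/\mm_U$ is a quasi-isomorphism in every squarefree
multidegree. In particular, $(Z^U)_T$ is exact if $T\cap U\neq\emptyset$.
\end{lemma}

\begin{proof}
The case $U = \emptyset$ is trivial. Otherwise let $k = \max U$ and
$U' = U\setminus\{k\}$, so that $Z^U = Z^{U'}\otimes_S Z^{k,U}$. Consider
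\[
Z^{U'}\otimes_S Z^{k,U}\to (S/\mm_{U'})\otimes_S Z^{k,U}
\]
in multidegree $T$, and filter by the homological degree of the second factor.
The associated graded map is a direct sum of shifts of the maps
$(Z^{U'})_{T\setminus T_e}\to (S/\mm_{U'})_{T\setminus T_e}$ with $T_e\subset T$.
These are quasi-isomorphisms by induction, and hence so is the displayed map in
multidegree $T$. The basis of $Z^{k,U}$ consists of all basis elements of $Z^k$
whose support misses $U'$. Therefore the target is zero in multidegree $T$ if $T$
meets $U'$, and is $(Z^k)_T$ otherwise. In both cases it resolves $(S/\mm_U)_T$.
\end{proof}


\section{Letterplace complexes}

Let $S$ be the letterplace algebra of $A$. We recall the module embedding of
\cite{LS}, keeping track of multidegrees. Let $E = \bigoplus_e eA$ be a graded
free right module with $\deg e = \delta_e$. Denote by $L(E)$ the free $S$-module
with a basis element $e'$ of multidegree $(0,\delta_e]$ for each $e$ with
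$\delta_e\leq D$. For $d\leq D$ we have a bijection
\[
\iota:E_d\to L(E)_{(0,d]},\qquad ea\mapsto e'a^{(\delta_e)},
\]
and $\iota(va) = \iota(v)a^{(\deg v)}$. A homomorphism $\varphi:E'\to E$ of free
modules defines an $S$-linear map $L(\varphi)$ by $e'\mapsto\iota(\varphi(e))$,
and then $L(\varphi)\iota = \iota\varphi$. As $\iota$ is bijective, the functor
$L$ is fully faithful on free modules generated in degrees at most $D$.

For a graded submodule $M\subset E$, let $L(M)\subset L(E)$ be generated by the
spaces $\iota(M_d)$. Let $C(E)\subset L(E)$ be the sum of the components that are
not squarefree. This is the submodule generated by the elements $e'x_{ik}$ with
$k\leq\delta_e$.

\begin{definition}
The {\em letterplace analogue} of the right module $N = E/M$ is the squarefree
$S$-module $\Lambda(N) = L(E)/(C(E) + L(M))$.
\end{definition}

When $E = A^r$ we have $C(E) = 0$. In general, factoring out $C(E)$ takes the
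place of the homogenization used in \cite{LS}.

\begin{proposition}
\label{right}
Let $T\subset\Pi$ be finite and let $d\geq 0$ be maximal with $(0,d]\subset T$.
There is a natural isomorphism
$\Lambda(N)_T\simeq N_d\otimes S_{T\setminus(0,d]}$. Hence $\Lambda(N)$ does not
depend on the presentation, and $\Lambda$ is an exact functor. If $X$ is a minimal
free resolution of $N$, then $L(X)$ is a squarefree resolution of $\Lambda(N)$.
\end{proposition}

\begin{proof}
Put $T' = T\setminus(0,d]$. An interval $(0,c]$ lies in $T$ exactly when
$c\leq d$. Since $d+1\notin T$, we then have
$S_{T\setminus(0,c]}\simeq A_{d-c}\otimes S_{T'}$ by (\ref{runs}). It follows
that $v\otimes s\mapsto\iota(v)s$ is a bijection $E_d\otimes S_{T'}\to L(E)_T$
which maps $M_d\otimes S_{T'}$ onto $L(M)_T$. It transforms
$\varphi\otimes\mathrm{id}$ into $L(\varphi)$. This gives the isomorphism.
Any homomorphism $g$ of right modules lifts to the free modules of given
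presentations, and the induced $S$-linear map of the analogues is
$g\otimes\mathrm{id}$ on each component. This proves the second assertion.
Finally, $L(X)_T\simeq X_{\bullet,d}\otimes S_{T'}$ resolves $\Lambda(N)_T$, and
entries of positive degree are mapped to entries in $\mm$.
\end{proof}

In particular, comparing components gives
$L(\varphi)^{-1}(C(E)) = C(E') + L(\Ker\varphi)$ for every $\varphi:E'\to E$.
For $E = A^r$ this is the equality of \cite[Theorem 7.3]{LS}.


\section{Letterplace bimodules}

A generator of a bimodule can be multiplied on the left, so it must be allowed
to start at any place. We encode graded bimodules $B$ with $B_0 = 0$. This is no
restriction, since any $B$ may be replaced by its shift $B[-1]$.

Let $E = \bigoplus_e AeA$ be a free bimodule with $\deg e = \delta_e\geq 1$.
Denote by $\tL(E)$ the free $S$-module on symbols $e^{(p)}$ of multidegree
$(p,p+\delta_e]\subset\Pi$. Define $v^{(p)}\in\tL(E)$ for homogeneous $v\in E$
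by linearity and
\[
(aeb)^{(p)} = e^{(p+\deg a)}\,a^{(p)}\,b^{(p+\deg a+\delta_e)}.
\]
A homomorphism $\varphi$ of free bimodules gives an $S$-linear map $\tL(\varphi)$
with $v^{(p)}\mapsto\varphi(v)^{(p)}$. For a graded subbimodule $M\subset E$, let
$\tL(M)$ be generated by all $v^{(p)}$ with $v\in M$. Let $\tC(E)$ be the sum of
the components of $\tL(E)$ that are not squarefree.

\begin{definition}
The {\em letterplace analogue} of the bimodule $B = E/M$ is the squarefree
$S$-module $\tLa(B) = \tL(E)/(\tC(E) + \tL(M))$.
\end{definition}

\begin{proposition}
\label{two}
There are natural isomorphisms
\[
\tLa(B)_T\simeq\bigoplus_{(q,r]} B_{r-q}\otimes S_{T\setminus(q,r]},
\]
where $(q,r]$ ranges over the runs of $T$. Hence $\tLa$ is a well defined exact
functor. If $X$ is a minimal free bimodule resolution of $B$, then $\tL(X)$ is a
squarefree resolution of $\tLa(B)$.
\end{proposition}

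\begin{proof}
If the nonempty interval $(p,p+c]$ lies in $T$, then it lies in a unique run
$(q,r]$, and (\ref{runs}) gives
\[
S_{T\setminus(p,p+c]}\simeq A_{p-q}\otimes A_{r-p-c}\otimes S_{T\setminus(q,r]}.
\]
Therefore the maps $v\otimes s\mapsto v^{(q)}s$ define a bijection from
$\bigoplus_{(q,r]} E_{r-q}\otimes S_{T\setminus(q,r]}$ to $\tL(E)_T$. It is
natural in $E$ and maps $\bigoplus_{(q,r]} M_{r-q}\otimes S_{T\setminus(q,r]}$
onto $\tL(M)_T$. We conclude as in Proposition \ref{right}.
\end{proof}

We use bimodules to resolve the places. Fix a minimal free bimodule resolution
$Y\to A$ with
\[
Y_0 = A\otimes A,\qquad Y_1 = A\otimes A_1\otimes A,\qquad
\partial(1\otimes x\otimes 1) = 1\otimes x - x\otimes 1,
\]
and fix homogeneous bases of its terms. The augmented complex is split exact as
a complex of left modules and as a complex of right modules. In particular,
$\bY = \KK\otimes_A Y$ is a minimal free right resolution of $\KK$, and $Y_i$ has
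$b_{i,d}(\KK)$ basis elements of degree $d$.

For $k\in\Pi$ and $i\geq 1$, let $Z^k_i$ be the quotient of $\tL(Y_i)$ by the
basis elements $y^{(p)}$ whose support does not contain $k$. These elements
generate a subcomplex of $\tL(Y_{\geq 1})$, so the differentials pass to the
quotient. Put $Z^k_0 = S$ and define $Z^k_1\to Z^k_0$ by
$(1\otimes x\otimes 1)^{(k-1)}\mapsto x^{(k-1)}$.

\begin{proposition}
\label{place}
The sequence $Z^k$ is a resolution of the place $k$.
\end{proposition}

\begin{proof}
All basis elements have squarefree multidegrees, so both $\partial^2 = 0$ and the
required exactness can be checked in a squarefree multidegree $T$. If
$k\notin T$, then $(Z^k)_T = S_T$ and we are done. Otherwise let $(q,r]$ be the
run containing $k$. Put $l = k-q-1$, $m = r-k$ and $d = l+m+1$.

In the degree $d$ part $Y_{\bullet,d}$ of $Y$, consider the subcomplexes
$Y' = (A_{>l}Y)_d$ and $Y'' = (YA_{>m})_d$. They intersect in zero because
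$(l+1)+(m+1) > d$. The quotient $Y^\circ = Y_{\bullet,d}/(Y'\oplus Y'')$ is the
direct sum of the components $A_a\,y\,A_b$ of degree $d$ with $a\leq l$ and
$b\leq m$. Hence $Y^\circ_0 = 0$. The two inequalities say exactly that the
support of $y^{(q+a)}$ contains $k$. By the proof of Proposition \ref{two},
the sequence $(Z^k)_T$ is thus the tensor product of $S_{T\setminus(q,r]}$ with
\begin{equation}
\label{pointed}
\cdots\to Y^\circ_2\to Y^\circ_1 = A_l\otimes A_1\otimes A_m\to A_d\to 0,
\end{equation}
where the map to $A_d$ is multiplication.

By split exactness, each of $Y'$, $Y''$ and $Y_{\bullet,d}$ is a resolution of
$A_d$ through the augmentation. The long exact sequence shows that
$H_i(Y^\circ) = 0$ for $i\geq 2$, and that the connecting map identifies
$H_1(Y^\circ)$ with the kernel of the sum $A_d\oplus A_d\to A_d$. This map sends
$a\otimes x\otimes b$ to $(-axb,axb)$. Hence (\ref{pointed}) is an exact complex.
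\end{proof}


\section{Heaps of syzygies}

In this section $S$ is any squarefree algebra, with chosen resolutions $Z^k$ of
its places, and $\cX$ is a squarefree resolution of a squarefree module $M$. We
regard the bases of the different $Z^k$ as disjoint sets. A basis element
$e\neq 1$ of $Z^k$ is called a {\em piece}, and $k(e) = k$ is its {\em foot}.

Consider words $w = e_0e_1\cdots e_m$ $(m\geq 0)$, where $e_0$ is a basis element
of $\cX$ and the other letters are pieces. The homological degree and the
multidegree of $w$ are the sums of those of its letters. We put
\[
U_j = \bigcup_{l<j} T_{e_l},\qquad V_j = \bigcup_{l>j} T_{e_l}.
\]
An {\em interchange} swaps two adjacent pieces with disjoint supports. For each
letter, it preserves the intersections of the support with the corresponding sets
$U_j$ and $V_j$.

\begin{definition}
The word $w$ is {\em admissible} if, for all $j\geq 1$, the set $T_{e_j}\cap U_j$
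is nonempty and has minimum $k(e_j)$. A {\em heap} is a class of admissible words
under interchanges. We denote by $\cH(\cX)$ the $S$-module generated by the
admissible words, subject to $w = (-1)^{|e||f|}w'$ whenever $w'$ is obtained from
$w$ by an interchange of $e$ and $f$.
\end{definition}

Two equal pieces are never interchanged. So a sequence of interchanges leading
from a word to itself induces the identity permutation and has sign $+1$. Thus
$\cH(\cX)$ is free, with one basis element for each heap. One may picture the
letters as dropped one after another onto the places in their supports.

A {\em move} on $w$ replaces a letter $e_j$ by an element $f$ occurring in
$\partial e_j$. If $j\geq 1$ and $f = 1$, the letter is deleted. The move {\em
removes} the nonempty set $R = T_{e_j}\setminus T_f$, and it is {\em allowed} if
$R\cap V_j = \emptyset$. In the picture, nothing lies above the removed part.
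With the coefficients of (\ref{coeff}), define
\begin{equation}
\label{diff}
\partial w = \sum_{\text{allowed }(j,f)} (-1)^{|e_0|+\cdots+|e_{j-1}|}\;
e_0\cdots e_{j-1}\,f\,e_{j+1}\cdots e_m\cdot c_{fe_j}.
\end{equation}

\begin{lemma}
Formula (\ref{diff}) defines an endomorphism of $\cH(\cX)$ with $\partial^2 = 0$.
\end{lemma}

\begin{proof}
An allowed move preserves admissibility. Indeed, for $l>j$ the set $R$ misses
$T_{e_l}$, so $T_{e_l}\cap U_l$ does not change. If $j\geq 1$ and $f\neq 1$, then
$k(e_j)\in T_f\subset T_{e_j}$, so the minimum of $T_f\cap U_j$ is still the
foot. Interchanges do not affect which moves are allowed, and all signs are the
usual ones for a tensor product of complexes. Hence $\partial$ is well defined.

A term of $\partial^2w$ comes from two successive moves, removing sets $R$ and
$R'$. Its coefficient lies in $S_RS_{R'}$, which is zero unless
$R\cap R' = \emptyset$. The first move changes the sets $V_l$ only inside $R$.
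So, when $R\cap R' = \emptyset$, the second move is allowed if and only if $R'$
misses the relevant set $V_l$ of the original word. Consider now the complex
$\cX\otimes_S Z^{k(e_1)}\otimes_S\cdots\otimes_S Z^{k(e_m)}$. By what we have
said, $\partial^2w$ is obtained from $\partial^2(e_0\otimes\cdots\otimes e_m)$ by
keeping the basis tensors $f_0\otimes\cdots\otimes f_m$ with
$T_{e_l}\cap V_l\subset T_{f_l}\subset T_{e_l}$ for all $l$, and reading them as
words. The total coefficient of each such tensor is zero.
\end{proof}

\begin{theorem}
\label{heap}
The complex $\cH(\cX)$ is a minimal free resolution of $M$, and its squarefree
part is $\cX$.
\end{theorem}

\begin{proof}
Write $\cH = \cH(\cX)$. All coefficients in (\ref{diff}) lie in $\mm$. A heap
with at least one piece is not squarefree, because $T_{e_1}$ meets $T_{e_0}$.
So $\cH^\sq = \cX$, and also $\cH_0 = \cX_0$. Since $M$ is squarefree, it remains
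to prove that $\cH_\alpha$ is exact for every multidegree $\alpha$ that is not
squarefree.

We have $\cH_\alpha = \bigoplus hS_Q$, summed over the pairs $(h,Q)$ of a heap
and a set whose multidegrees add up to $\alpha$. In such a pair, call a piece
$e_j$ $(j\geq 1)$ {\em loose} if the set
\[
O_j = T_{e_j}\cap(V_j\cup Q)
\]
is empty. The supports of the loose pieces are disjoint from each other and from
$Q$, and interchanges bring these pieces to the end of the word. So we can write
$h = g\,f_1\cdots f_r$, where $f_1,\ldots,f_r$ are the loose pieces. We call the
heap $g$ the {\em trunk} of $(h,Q)$. Let $U$ be the union of the supports of its
letters, and let $T = Q\sqcup T_{f_1}\sqcup\cdots\sqcup T_{f_r}$. The set $T$ is
determined by $g$ and $\alpha$, and the pair $(g,T)$ has no loose pieces.

Conversely, let $(g,T)$ be a pair of multidegree $\alpha$ without loose pieces.
The pairs with trunk $g$ are obtained by appending to $g$ any family of pieces
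$f_i$ with pairwise disjoint supports in $T$ and with
$k(f_i) = \min(T_{f_i}\cap U)$, and taking for $Q$ the rest of $T$. Such pieces
have distinct feet. Ordering them by their feet, we identify the sum of the
spaces $hS_Q$ having trunk $g$ with $(Z^U)_T$.

We now examine the effect of $\partial$ on trunks. An allowed move at $e_j$ which
removes $R$ gives zero on $hS_Q$ unless $R\cap Q = \emptyset$. In that case it
leads to a pair $(h',Q\cup R)$, and none of the sets $O_l$ changes. For $l<j$,
the set $V_l\cup Q$ is unchanged. For $l>j$, it grows by $R$, which misses
$T_{e_l}$. For $l = j$, we have
\[
(T_{e_j}\setminus R)\cap(V_j\cup Q\cup R) = T_{e_j}\cap(V_j\cup Q),
\]
because $R$ misses $V_j\cup Q$. Therefore a move at a loose piece preserves the
trunk, while every other move lowers the total degree of the trunk.

So the total degree of the trunk defines a finite filtration of $\cH_\alpha$ by
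subcomplexes. Every move at a loose piece is allowed. Hence the associated graded
complex is the direct sum, over all trunks $g$, of the complexes $(Z^U)_T$, up to
a shift and the sign $(-1)^{|g|}$.

For every trunk we have $T\cap U\neq\emptyset$. If $g$ contains a piece, then its
last piece is not loose in $(g,T)$, so its support meets $T$. If $g = e_0$, then
$\alpha = U + T$, and $\alpha$ is not squarefree. By Lemma \ref{tensor} all the
complexes $(Z^U)_T$ are exact, and hence so is $\cH_\alpha$.
\end{proof}


\section{Letterplace resolutions}

From now on $S$ is the letterplace algebra of $A$, and the $Z^k$ are those of
Proposition \ref{place}. A {\em segment} is a symbol $y^{(p)}$, where $y$ is a
basis element of $Y_i$ for some $i\geq 1$. It has homological degree $i$ and
support $(p,p+\deg y]\subset\Pi$. A piece is a segment together with a foot in
its support. In an admissible word each foot is determined by the supports of the
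letters, so we can omit the feet. Thus a heap is a word
\[
e_0\,y_1^{(p_1)}\cdots y_m^{(p_m)}
\]
in which each segment meets some earlier letter, taken up to interchanges.

For a minimal free resolution $X$ over $A$, let $X^{\leq D}$ be the subcomplex
generated by the basis elements of degree at most $D$. If $D = \infty$, this is
all of $X$.

\begin{theorem}
\label{main}
Let $N$ be a graded right $A$-module with minimal free resolution $X$.
\begin{enumerate}
\item[(i)] The complex $\cH(L(X))$, with the differential (\ref{diff}), is a
minimal free resolution of $\Lambda(N)$ over $S$.
\item[(ii)] Let $\cX$ be any squarefree resolution of $\Lambda(N)$, for instance
the squarefree part of any minimal multigraded free resolution. Then all its
basis elements have multidegrees of the form $(0,d]$, and the matrix entry between
basis elements of multidegrees $(0,c]\subset(0,d]$ is $a^{(c)}$ for a unique
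$a\in A_{d-c}$. Replacing each $a^{(c)}$ by $a$ gives a complex of free
$A$-modules isomorphic to $X^{\leq D}$. In particular,
\[
b_{i,d}(N) = b_{i,(0,d]}(\Lambda(N))\qquad (i\geq 0,\ d\leq D).
\]
\end{enumerate}
Let $B$ be a graded bimodule with $B_0 = 0$ and with minimal free bimodule
resolution $X'$.
\begin{enumerate}
\item[(iii)] The complex $\cH(\tL(X'))$ is a minimal free resolution of $\tLa(B)$
over $S$. For a set $T\subset\Pi$, the number $b_{i,T}(\tLa(B))$ equals
$b_{i,d}(B)$ if $T$ is an interval of $d$ places, and is zero otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (iii) follow from Theorem \ref{heap} and Propositions \ref{right},
\ref{two} and \ref{place}. For (ii), both $\cH(\cX)$ and $\cH(L(X))$ are minimal
free resolutions of $\Lambda(N)$, so they are isomorphic. An isomorphism
restricts to the squarefree parts and gives $\cX\simeq L(X) = L(X^{\leq D})$.
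This determines the multidegrees of the basis of $\cX$. Since $L$ is fully
faithful on free modules generated in degrees at most $D$, the differential of
$\cX$ and this isomorphism are the images under $L$ of unique $A$-linear maps.
These form the required complex and its isomorphism with $X^{\leq D}$.
\end{proof}

Part (i) involves only the right resolutions of $N$ and $\KK$. Indeed, in this
case every $U_j$ is an initial interval, so the foot of $y^{(p)}$ is its first
place $p+1$. In $Z^{p+1}$, the terms $ay'b$ of $\partial y$ with $\deg a>0$
contribute nothing. Hence, if $\partial y = \sum_{y'} y'a_{y'y}$ in $\bY$, then
\begin{equation}
\label{onesided}
\partial y^{(p)} = \sum_{y'} y'^{(p)}\,a_{y'y}^{(p+\deg y')},
\end{equation}
where $1^{(p)} = 1$ for the basis element $1$ of $\bY_0 = A$.

For finite $D$ we also obtain the minimal resolution of $\KK$ over $S$. Place
$\KK$ in multidegree $\Pi$. It then has the squarefree resolution $\cX = e_0S$
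with $T_{e_0} = \Pi$. Omitting $e_0$ and shifting back, we get a minimal
resolution whose basis consists of all words in the segments, up to interchanges.
Again each foot is the first place of its segment, so the moves are given by
(\ref{onesided}).


\section{Betti numbers}

For a right module or a bimodule $N$, put $p^N_d(z) = \sum_i b_{i,d}(N)z^i$ and
$P^A_N(z,t) = \sum_d p^N_d(z)t^d$. We abbreviate $p_d = p^\KK_d$ for the right
module $\KK$. The Poincar\'e series $P^S_M(z,t)$ of an $S$-module is defined in
the same way, using the total degree. Define polynomials $\Delta_m$ by
\begin{equation}
\label{delta}
\Delta_0 = 1,\qquad \Delta_m = \Delta_{m-1} - \sum_{d=1}^m p_d\,t^d\,\Delta_{m-d}.
\end{equation}

\begin{theorem}
\label{finite}
If $D$ is finite, then $P^S_\KK = 1/\Delta_D$ and
\[
P^S_{\Lambda(N)} = \frac{1}{\Delta_D}\sum_{d=0}^D p^N_d\,t^d\,\Delta_{D-d},\qquad
P^S_{\tLa(B)} = \frac{1}{\Delta_D}\sum_{d=1}^D p^B_d\,t^d\sum_{a+b=D-d}\Delta_a\Delta_b.
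\]
\end{theorem}

\begin{proof}
Give the segment $y^{(p)}$ the weight $z^{|y|}t^{\deg y}$, and extend weights
multiplicatively. For $W\subset\Pi$, let $\Delta(W)$ be the sum of $(-1)^r$ times
the weight, over all sets of $r\geq 0$ pairwise disjoint segments contained in
$W$. We use the inversion formula for heaps (\cite{CF},
\cite[Proposition 5.3]{Vi}). In our terms it states that the words in which each
segment meets a given set $U$ or an earlier segment, taken up to interchanges,
have generating function $\Delta(\Pi\setminus U)/\Delta(\Pi)$.

Clearly $\Delta(W)$ is the product of its values on the runs of $W$. On an
interval of $m$ places its value is $\Delta_m$, because distinguishing which
segment, if any, covers the first place gives the recursion (\ref{delta}). The
formulas follow by taking $U = T_{e_0}$ and summing over the first letters $e_0$
of the resolutions of Section 6.
\end{proof}

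Replacing $t^{\deg y}$ by $t_{p+1}\cdots t_{p+\deg y}$ in this proof gives the
multigraded series. With infinitely many places the answer is a substitution.

\begin{theorem}
\label{lagrange}
Let $D = \infty$, and let $u\in t\,\ZZ[z][[t]]$ be the unique solution of
$u = t\,P^A_\KK(z,u)$. For every graded right module $N$ we have
\[
P^S_{\Lambda(N)}(z,t) = P^A_N(z,u).
\]
Explicitly, for all $i\geq 0$ and $d\geq 1$,
\begin{equation}
\label{betti}
b_{i,d}(\Lambda(N)) = \sum_{j=0}^i\sum_{c=1}^d \frac{c}{d}\;b_{j,c}(N)\;
[z^{i-j}t^{d-c}]\,P^A_\KK(z,t)^d,
\end{equation}
where the brackets denote extraction of a coefficient.
\end{theorem}

\begin{proof}
The places covered by a heap in $\cH(L(X))$ form an initial interval whose length
is at most the total degree of the heap. So the series for $D = \infty$ is the
$t$-adic limit of the series for finite $D$. For $N = \KK$, Theorem \ref{finite}
and (\ref{delta}) show that the latter equal $\Delta_{D-1}/\Delta_D$. Hence these
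quotients have a limit $\Phi = P^S_{\Lambda(\KK)}$, and $\Delta_{D-d}/\Delta_D$
tends to $\Phi^d$ for each $d$. Theorem \ref{finite} now gives
$P^S_{\Lambda(N)} = P^A_N(z,t\Phi)$ for all $N$. Taking $N = \KK$ we find
$t\Phi = u$. Formula (\ref{betti}) follows from Lagrange inversion,
$[t^d]u^c = \frac{c}{d}[t^{d-c}]P^A_\KK(z,t)^d$ \cite[Theorem 5.4.2]{St}.
\end{proof}

If $N$ is generated in degree zero and $\dim_\KK A_1 = n$, the case $i = 2$ of
(\ref{betti}) reads
\[
b_{2,d}(\Lambda(N)) = b_{2,d}(N) + n(d-1)\,b_{1,d-1}(N).
\]
This is the relation $b_d(K') = b_d(K) + b_d(C)$ of \cite[Theorem 7.3]{LS}.
Note also that $u = tP^S_{\Lambda(\KK)}$ is invertible under composition. So the
ordinary graded Betti numbers of $\Lambda(N)$ and $\Lambda(\KK)$ already
determine those of $N$.

\begin{corollary}
For finite $D$, the algebra $S$ is Koszul if and only if $b_{i,d}(\KK) = 0$ over
$A$ whenever $d\leq D$ and $i\neq d$. In particular, $A$ is Koszul if and only if
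its letterplace algebras are Koszul for all finite $D$.
\end{corollary}

\begin{proof}
All words in the segments have total degree equal to their homological degree if
and only if all segments do.
\end{proof}


\section{Yoneda products}

Heaps also determine the multiplicative structure. Let $D$ be finite and let
$\cH$ be the minimal resolution of $\KK$ over $S$ described at the end of
Section 6. Let $\cE = \bigoplus\cE^{i,d}$ be the graded Yoneda algebra of $A$,
where $\cE^{i,d}$ is dual to $\Tor^A_{i,d}(\KK,\KK)$. Over both $A$ and $S$, we
represent a class of homological degree $i$ by an endomorphism $\phi$ of the
minimal resolution with $\partial\phi = (-1)^i\phi\partial$, and we multiply
classes by composition. The class of $\phi$ is the functional $\epsilon\phi$,
where $\epsilon$ is the augmentation. Brackets denote graded commutators.

For $\xi\in\cE^{i,d}$ with $d\geq 1$ and $p+d\leq D$, let
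$\xi^{(p)}\in\Ext^i_S(\KK,\KK)$ be the functional with value $\xi(y)$ on each
one-letter word $y^{(p)}$ and with value zero on all other words.

\begin{theorem}
\label{yoneda}
The algebra $\Ext_S(\KK,\KK)$ is generated by the elements $\xi^{(p)}$. A complete
set of relations consists of linearity in $\xi$ and
\begin{equation}
\label{rel}
[\eta^{(q)},\xi^{(p)}] =
\begin{cases}
(\eta\xi)^{(p)} & \text{if } q = p+d,\\
0 & \text{if } q > p+d,
\end{cases}
\end{equation}
where $d$ is the internal degree of $\xi$.
\end{theorem}

\begin{proof}
We first extend operators from letters to words. Let $\cH'\subset\cH$ be the
subcomplex generated by the words with at most one letter. Let $\psi$ be a
homogeneous $S$-linear endomorphism of $\cH'$ with $\psi(1) = 0$, which lowers
multidegrees by a set $J$. Each term $fc$ of $\psi(e)$ satisfies
$T_e = J\sqcup T_f\sqcup R$ with $c\in S_R$. For a word $w = e_1\cdots e_m$, let
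$U_j$ and $V_j$ be the unions of the supports of the segments before and after
$e_j$. Define $\hat\psi(w)$ as in (\ref{diff}), using the terms of $\psi(e_j)$
and the sign $(-1)^{|\psi|(|e_1|+\cdots+|e_{j-1}|)}$, and allowing a move if
\[
J\cap U_j = \emptyset\qquad\mbox{and}\qquad R\cap V_j = \emptyset.
\]
This is compatible with interchanges. For the differential of $\cH'$ we have
$J = \emptyset$, and we recover the differential of $\cH$.

We claim that, if $\psi$ and $\psi'$ have disjoint sets $J$ and $J'$, then
\begin{equation}
\label{hat}
[\hat\psi',\hat\psi] = \widehat{[\psi',\psi]}.
\end{equation}
Consider an allowed move $(j,J,R)$ followed by a move $(j',J',R')$. We may assume
$R\cap R' = \emptyset$, since otherwise the coefficient vanishes. The first move
changes $U_{j'}$ and $V_{j'}$ only inside $J\cup R$. If $j'<j$, only $V_{j'}$ can
change, and $R'\subset U_j$ misses $J\cup R$. If $j'>j$, only $U_{j'}$ can
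change, and $J'\subset V_j$ misses $J\cup R$. If $j' = j$, neither set changes.
So the second move may always be tested in the original word, and the same holds
with $\psi$ and $\psi'$ exchanged. Consequently, pairs of moves at different
letters cancel in the commutator. Pairs at the same letter occur exactly when
$J\cup J'$ misses $U_j$ and $R\cup R'$ misses $V_j$, and they add up to the
right-hand side of (\ref{hat}).

Next we prove the relations. For $v = ya\in\bY$ put
$v^{(p)} = y^{(p)}a^{(p+\deg y)}\in\cH'$, and extend linearly. By
(\ref{onesided}) we have $\partial(v^{(p)}) = (\partial v)^{(p)}$. Let
$\phi:\bY\to\bY$ represent $\xi\in\cE^{i,d}$. It lowers internal degrees by
$d\geq 1$, so $\phi(1) = 0$. Define $\psi^p_\phi$ on $\cH'$ by
\[
\psi^p_\phi(v^{(p)}) = \phi(v)^{(p+d)},\qquad
\psi^p_\phi(y^{(q)}) = 0\quad (q\neq p).
\]
Its set $J$ is $(p,p+d]$, and $[\partial,\psi^p_\phi] = 0$. By (\ref{hat}), its
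extension to $\cH$ is a chain map, and the class of this map is $\xi^{(p)}$ by
inspection. Let $\phi'$ represent $\eta$ and let $q\geq p+d$. Then
$\psi^p_\phi\psi^q_{\phi'} = 0$. The product $\psi^q_{\phi'}\psi^p_\phi$ equals
$\psi^p_{\phi'\phi}$ if $q = p+d$, and is zero otherwise. Hence (\ref{hat})
implies (\ref{rel}).

It remains to compare bases. For a segment $e = y^{(p)}$ put $e^* = (y^*)^{(p)}$,
where $y^*$ belongs to the dual basis, and let $\theta_e$ be the chain map just
constructed for $e^*$. Choose one word $e_1\cdots e_m$ in each heap. In the
algebra defined by the stated presentation, generators with disjoint supports
commute up to sign and shorter monomials. By induction on length, the monomials
$e_m^*\cdots e_1^*$ attached to the chosen words span this algebra.

The image of such a monomial in $\Ext_S(\KK,\KK)$ is the functional
$\epsilon\,\theta_{e_m}\cdots\theta_{e_1}$. Each $\theta_e$ deletes at most one
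letter, so this functional vanishes on heaps with more than $m$ letters. On a
heap with $m$ letters, a nonzero contribution requires every $\theta_{e_j}$ to
delete a letter with a nonzero scalar coefficient. That letter must equal $e_j$
and be disjoint from all letters still preceding it. So the value is $\pm 1$ on
the heap of $e_1\cdots e_m$ and zero on the other heaps with $m$ letters. In each
multidegree the matrix of these values is finite and triangular, with nonzero
diagonal. Thus our spanning set maps to a basis of $\Ext_S(\KK,\KK)$.
\end{proof}


\section{A worked example}

Let $\KK = \QQ$, and let $A$ be the enveloping algebra of the free nilpotent Lie
algebra of class two on three generators. The resolution computed in
\cite[Section 8]{LS} gives
\[
P^A_\KK = 1 + 3zt + 8z^2t^3 + 6z^3t^4 + 6z^3t^5 + 8z^4t^6 + 3z^5t^8 + z^6t^9.
\]
There, each higher syzygy module requires a new encoding over an algebra with
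four letters. By Theorem \ref{main}(ii), all six differentials appear in the
minimal resolution of the single cyclic module
$\Lambda(\KK) = S/\langle x_{11},x_{21},x_{31}\rangle$, for any $D\geq 9$.
For $D = \infty$, Theorem \ref{lagrange} gives the following first columns of its
Betti table. The entry in column $i$ and row $s$ is $b_{i,i+s}$.
\[
\begin{array}{c|ccccc}
  & 0 & 1 & 2 & 3 & 4 \\
\hline
0 & 1 & 3 & 9 & 27 & 81 \\
1 & - & - & 8 & 102 & 810 \\
2 & - & - & - & 6 & 308
\end{array}
\]

We can check the entry $b_{3,4} = 102$ by listing heaps. Six of them have a
single letter. They have multidegree $(0,4]$ and are the noncommutative syzygies
of degree four. Another $8\cdot 9 = 72$ consist of one of the eight cubic
relations on $(0,3]$, followed by one of the three generators at one of these
three places. The last $3\cdot 8 = 24$ consist of a generator at the first place,
followed by a cubic relation on $(0,3]$. The third family shows that, beyond the
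step treated in \cite{LS}, the additional commutative syzygies depend on the
higher homology of $A$ as well as on its generators.


\section{Computations in bounded degree}

For finite $D$, the algebra $S$ is a finite dimensional quotient of a polynomial
ring in $nD$ variables. Theorem \ref{main}(ii) therefore obtains the minimal
resolution of $N$ up to degree $D$ from one multigraded commutative computation.
During this computation, all generators of multidegrees that are not squarefree
may be discarded. For bimodules, Theorem \ref{main}(iii) gives all Betti numbers
in the same way, and the differentials are obtained by iterating the following
two-sided version of La Scala's theorem.

\begin{proposition}
Let $\varphi:E'\to E$ be a homomorphism of free bimodules generated in positive
degrees, with kernel $K$. Let $K'$ be the kernel of $\tL(E')\to\tL(E)/\tC(E)$.
Then $K' = \tC(E') + \tL(K)$. For $1\leq d\leq D$, the map $v\mapsto v^{(0)}$
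induces an isomorphism between the spaces of minimal generators
\[
\bigl(K/(A_{>0}K + KA_{>0})\bigr)_d\simeq (K'/K'\mm)_{(0,d]}.
\]
\end{proposition}

\begin{proof}
The equality holds in squarefree multidegrees by Proposition \ref{two}. In the
other multidegrees both sides are the whole component of $\tL(E')$. Thus
$K'_{(0,d]} = (K_d)^{(0)}$. The space $(K'\mm)_{(0,d]}$ is the sum of the spaces
$v^{(p)}S_{(0,d]\setminus(p,p+c]}$ with $v\in K_c$, $c<d$ and $p+c\leq d$. By
(\ref{runs}), each of these equals $(A_p\,v\,A_{d-p-c})^{(0)}$.
\end{proof}

Homology with coefficients can also be obtained directly. A graded left module
$N'$ is a right module over $A^\op$. For finite $D$, the reflection
$k\mapsto D+1-k$ identifies the letterplace algebra of $A^\op$ with $S$. Let
$\Lambda'(N')$ be the resulting letterplace analogue, viewed as an $S$-module.

\begin{proposition}
\label{tor}
For finite $D$ and all $i\geq 0$, we have
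\[
\Tor^A_i(N,N')_D\simeq\Tor^S_i(\Lambda(N),\Lambda'(N'))_\Pi.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{right}, we have $\Lambda'(N')_{(c,D]} = N'_{D-c}$. On this
component, the element $a^{(b)}$ with $a\in A_{c-b}$ acts as left multiplication
by $a$. Only the squarefree part of $\cH(L(X))$ contributes in multidegree $\Pi$.
So the right-hand side is the homology of
\[
(L(X)\otimes_S\Lambda'(N'))_\Pi = \bigoplus_e e'\otimes N'_{D-\delta_e},
\]
and this complex is isomorphic to $(X\otimes_A N')_D$.
\end{proof}

The enveloping algebra $A^\op\otimes A$ is generated by $2n$ elements of degree
one, and $HH_i(A,B) = \Tor_i^{A^\op\otimes A}(B,A)$. Applying Proposition
\ref{tor} to it expresses each graded component of Hochschild homology, in any
characteristic, as one multigraded component of a commutative Tor.


\section{Conclusions and further questions}

The minimal resolution of a letterplace module is determined, in all homological
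degrees and with its differentials, by noncommutative minimal resolutions. For a
right module the converse holds too, since the noncommutative resolution is the
squarefree part of the commutative one. The same description gives the
Poincar\'e series, the Koszul property and the Yoneda algebra of the letterplace
algebra.

We have not implemented the method, and we make no claim about running times.
The table in Section 9 suggests that an implementation should skip the
multidegrees that are not squarefree, whose contribution is now known in advance.
To certify that a given $D$ captures a whole syzygy module, one still needs a
degree bound such as those in \cite[Section 9]{LS}. Finally, our results concern
graded modules. It would be interesting to find their counterpart for the
nongraded correspondence of \cite{LS1}.


\end{document}
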